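\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Inference for bifurcating processes with missing cells\\ and missing genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a bifurcating Markov chain with missing cells when the genealogy is missing too, so that only the unordered list of traits in each generation is recorded. Whether a cell is observed may depend on the traits. Under ellipticity, or up to the Kesten--Stigum threshold, we show that these data identify the steady-state mother--daughter and sister--sister measures, and nothing else. Up to the threshold, they are asymptotically equivalent in Le Cam's sense to an infinite-dimensional Gaussian autoregression. Below it, least squares on $n$ unlabelled generations attains the minimax rate for the mean kernel, which is the rate given by $n$ independent mother--daughter pairs. For the symmetric Gaussian bifurcating autoregressive process with growth rate $\pi$ and slope $b$, the optimal rate for $b$ is $\sqrt n$, $n$ or $(\pi b^2)^{n/2}$ according as $\pi b^2$ is below, at or above $1$.
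\end{abstract}

\section{Introduction}

Cowan and Staudte \cite{CS} introduced bifurcating autoregressive (BAR) processes to describe how a quantitative trait passes from a cell to its two daughters. Experiments on aging in \emph{E.~coli} \cite{St} led to the asymmetric version
\begin{equation}\label{bar}
X_{2i}=a+bX_i+\veps_{2i},\qquad X_{2i+1}=c+dX_i+\veps_{2i+1},
\end{equation}
where $2i$ and $2i+1$ are the daughters of cell $i$. It was analysed as a bifurcating Markov chain in \cite{Gu} and by martingale methods in \cite{BSG}. Real lineages are incomplete. Delmas and Marsalle \cite{DM} let cells die. De Saporta, G\'egout-Petit and Marsalle \cite{SGM} described the observed cells by a two-type Galton--Watson process independent of the traits, and proved consistency and asymptotic normality of least squares. Later work covers nonparametric kernels \cite{BHO} and hidden traits \cite{We}.

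All these estimators pair each observed cell with its mother, which requires tracking every cell through every division. We ask what can be learned when the pairing is among the missing data. The empirical distribution of a generation converges to a steady state, and many different dynamics share the same steady state \cite{Wei}. Any further information must come from the fluctuations around it, or from the fine structure of a cloud of exponentially many points. We show that the fine structure adds nothing, and we measure what the fluctuations contain.
\begin{itemize}
\item Two models give equivalent laws if they have the same mother--daughter measure and the same sister measure. Otherwise the laws are singular on non-extinction (Theorem~\ref{thID}).
\item The experiment is asymptotically equivalent to an explicit Gaussian autoregression, uniformly in the number of generations (Theorem~\ref{thEQ}).
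\item Without the genealogy, the effective sample size for the mean kernel is the logarithm of the number of cells. Least squares attains the corresponding rate (Theorem~\ref{thMM}).
\item In the Gaussian case, all the autoregressive parameters of \cite{SGM} remain identifiable. For the symmetric process, the Kesten--Stigum threshold acts as a unit root, and we find the optimal rate in each of the three regimes (Corollary~\ref{corBAR} and Theorem~\ref{thBAR}).
\end{itemize}

The closest earlier result is Lockhart's theorem \cite{Lo}: the generation sizes of a single-type supercritical Galton--Watson process reveal only the mean, the variance and the lattice of the offspring law. Theorem~\ref{thID} is a counterpart for a general trait space. For finitely many types, estimation from counts is studied in \cite{AK,BMW}, and the idea of regressing aggregate counts of a Markov chain on their past values is classical \cite{KL}. A single pair of unlinked samples is the \emph{broken sample} problem \cite{DG,BH}, whose detection threshold was found in \cite{JWX}. Han and Niles-Weed \cite{HN} bound the $\chi^2$ divergence between a shuffled sample and an i.i.d.\ one. Bounded divergences are not enough here, because we need errors that are summable over all generations. For finite alphabets, a Gaussian approximation in total variation is given in \cite{VV}. The three regimes in the fluctuations of bifurcating chains are described in \cite{BD}.

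Our main tool uses the missing cells to advantage. Since a mother may have no observed daughter, the next generation contains, up to a small error, an independent Poisson process. Adding this process hides everything about the remaining cells except their first two moments. The Poisson approximation step is of the type studied by Roos \cite{Ro}. The passage from counts to Gaussian variables by adding uniform noise is borrowed from \cite{BCLZ}.

Section~\ref{sModel} describes the model and Section~\ref{sRes} states the results. Sections~\ref{sLLN} and \ref{sTV} contain the laws of large numbers and the total variation estimates. The Gaussian approximation is proved in Section~\ref{sEQ}, and the other results in Section~\ref{sProofs}.

\section{Joint model}\label{sModel}

\subsection{Bifurcating chains with missing cells}

Traits belong to a standard Borel space $E$. An observed cell with trait $x$ has at most two observed daughters. Their traits form a point measure $\xi$ with law $P(x,\cdot)$, independently for different mothers. As in \cite{SGM}, the descendants of a missing cell are missing. We do not assume that the observation process is independent of the traits.

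Let $Mf(x)=\dE_x\xi(f)$ be the mean kernel. Fix $c_0\in(0,1)$ and $\eta\in(0,1]$. Below, $\|\cdot\|$ is the norm of $L^2(\nu)$ or $L^2(\nu\otimes\nu)$.
\begin{description}
\item[(HO)] There are $\pi\ge1+c_0$, $\alpha\in[0,1-c_0]$, a probability measure $\nu$ and a function $h$ with $c_0\le h\le1/c_0$, such that $\nu M=\pi\nu$, $Mh=\pi h$, and
\[
\|M^jf\|\le c_0^{-1}(\pi\alpha)^j\|f\|\qquad\text{whenever }\nu(f)=0 .
\]
\item[(HM)] For all $x$ and all $f\ge0$, one has $\dP_x(\xi=0)\ge c_0$ and $\dE_x[\xi(f);\,\xi(1)=1]\ge c_0Mf(x)$.
\item[(HL)] There are nonnegative densities $m_x(y)=m(x,y)$ and $s_x(y,z)$, the latter symmetric, with
\[
Mf(x)=\langle m_x,f\rangle,\qquad \dE_x[\xi(f)^2-\xi(f^2)]=\langle s_x,f\otimes f\rangle .
\]
The function $A(x)=1+\|m_x\|+\|s_x\|^{1/2}$ satisfies $\nu(A^{2+\eta})\le1/c_0$.
\end{description}
Hypothesis (\textbf{HM}) says that cells do go missing. It holds, for instance, if each daughter is overlooked independently with a probability in $(0,1)$. The \emph{Kesten--Stigum threshold} is $\pi\alpha^2=1$. Unless stated otherwise, a \emph{model} satisfies these three hypotheses and its ancestor has law $\nu$.

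Put $\bar s=\int s_x\,\nu(dx)$. The \emph{mother--daughter measure} and the \emph{sister measure} are
\[
Q(dx,dy)=\nu(dx)M(x,dy),\qquad S(dy,dz)=\bar s(y,z)\,\nu(dy)\nu(dz).
\]
The measure $Q$ determines $\pi$ and $\nu$, and determines $M$ up to a $\nu$-null set. We also use the covariance form
\[
\Gamma(f,f)=\int\Var_x\,\xi(f)\,\nu(dx)=\langle f,(\pi I+R)f\rangle ,
\]
where $R$ is the Hilbert--Schmidt operator with kernel $\int R_x\,\nu(dx)$ and $R_x=s_x-m_x\otimes m_x$. Any random variable satisfies $\Var\,Y\ge\dP(Y=0)\dE Y^2$. Hence (\textbf{HM}) gives
\begin{equation}\label{var}
c_0^2M(f^2)(x)\le\Var_x\,\xi(f)\le2M(f^2)(x),\qquad c_0^2I\le\Gamma/\pi\le2I .
\end{equation}

\subsection{Observation process}

Let $Z_k$ be the point measure formed by the traits of the observed cells of generation $k$. Put $N_k=Z_k(1)$ and $\cF_k=\sigma(Z_0,\dots,Z_k)$. \emph{The data are $Z_0,\dots,Z_n$.} They carry no labels. Note that $\dE Z_k=\pi^k\nu$.

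The Gaussian approximation requires a little regularity.
\begin{description}
\item[(HR)] For each $D\ge1$ there is a finite partition of $E$ into sets $B$ with $\nu(B)\ge c_0/D$ such that
\[
\|m-T_Dm\|+\|\bar s-T_D\bar s\|\le c_0^{-1}D^{-\eta},
\]
where $T_D$ is the conditional expectation given the partition, applied in every variable.
\end{description}

\subsection{Gaussian BAR processes}

The \emph{asymmetric Gaussian BAR model} is the model of \cite{SGM} with Gaussian noise. Traits follow \eqref{bar} with $|b|,|d|<1$, and the noise has variance $\sigma^2>0$ and sister correlation $\rho\in(-1,1)$. Independently of the traits, a cell of type $i\in\{0,1\}$ has $j_0$ observed even daughters and $j_1$ observed odd daughters with probability $p^{(i)}(j_0,j_1)>0$. The mean matrix $(p_{ij})$ has dominant eigenvalue $\pi>1$ and normalized left eigenvector $(z^0,z^1)$. Types are recorded, so $E=\{0,1\}\times\dR$.

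In the \emph{symmetric Gaussian BAR model}, $(a,b)=(c,d)$ and $E=\dR$. A cell has $i$ observed daughters with probability $p_i>0$, for $i=0,1,2$, and $\pi=p_1+2p_2>1$. We put
\[
r=b^2+\rho(1-b^2),\qquad\kappa=2p_2/\pi ,
\]
so that $r$ is the steady-state correlation between sisters.

Appendix~\ref{app} shows that both models satisfy (\textbf{HO}), (\textbf{HM}) and (\textbf{HL}). The symmetric one also satisfies (\textbf{HR}), and one can take $\alpha=|b|$.

\section{Least-squares estimation}\label{sRes}

\subsection{Definition of the estimators}

Given a vector $e=(e_1,\dots,e_D)^t$ of functions on $E$, let $\wh B_n$ be a $D\times D$ matrix that minimizes
\begin{equation}\label{LS}
\sum_{k<n}N_k^{-1}\,\big|Z_{k+1}(e)-B^tZ_k(e)\big|^2 .
\end{equation}
To estimate a $\beta$-H\"older mean kernel on $E=[0,1]^q$, divide $E$ into $K^q$ equal cubes with $K=\lceil n^{1/(2\beta+2q)}\rceil$. Take for $e$ a Lebesgue-orthonormal basis of the piecewise polynomials of degree at most $\lfloor\beta\rfloor$, with $e_1=1$. Set
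\[
\wh p_n(x,y)=e(x)^t\wh B_ne(y).
\]
In the symmetric BAR model, let $\bar X_k$ be the mean trait of generation $k$. We let $(\wh a_n,\wh b_n)$ minimize $\sum_{k<n}N_k(\bar X_{k+1}-a-b\bar X_k)^2$.

\subsection{Main results}

We begin with identification.

\begin{Theorem}\label{thID}
Let $P,P'$ be two models, and let $\dP,\dP'$ be the corresponding laws of $(Z_k)_{k\ge0}$.
\begin{description}
\item[(i)] If $(Q,S)\ne(Q',S')$, then $\dP$ and $\dP'$ are mutually singular on the set of non-extinction.
\item[(ii)] Suppose that $(Q,S)=(Q',S')$ and that $P(x,\cdot)$ and $P'(x,\cdot)$ are equivalent for all $x$. If $\inf m>0$ or $\pi\alpha^2\le1$, then $\dP$ and $\dP'$ are equivalent.
\end{description}
\end{Theorem}

For example, replacing $s_x$ by $s_x+f(x)\,g\otimes g$ with $\nu(f)=\nu(g)=0$ changes neither $Q$ nor $S$. So the way in which the resemblance between sisters depends on their mother cannot be estimated consistently.

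We now describe the Gaussian experiment. A \emph{field} is a random linear form on $L^2(\nu)$, realized through its coordinates in an orthonormal basis. We write $\cN(w,\Sigma)$ for the Gaussian field with mean $w\in L^2(\nu)$ and covariance operator $\Sigma$. All fields below are absolutely continuous with respect to the white noise $\cN(0,I)$. So if $H$ is Hilbert--Schmidt, the relation $\langle VH,f\rangle=V(Hf)$ a.s.\ defines an element $VH$ of $L^2(\nu)$.

Let $M_0f=Mf-\pi\nu(f)$, and let $(G_k)$ be independent fields with law $\cN(0,\Gamma)$. Given $Z_0,\dots,Z_\ell$, define
\begin{equation}\label{VAR}
V_{k+1}=\pi^{-1/2}\,(V_kM_0+G_{k+1}),\quad k\ge\ell,\qquad\text{where }V_\ell=N_\ell^{-1/2}Z_\ell .
\end{equation}
Let $\mathcal E_n$ be the experiment of observing $(Z_0,\dots,Z_n)$ conditionally on $N_n>0$. Let $\mathcal G_{\ell,n}$ be that of observing $(Z_0,\dots,Z_\ell,V_{\ell+1},\dots,V_n)$ conditionally on $N_\ell>0$.

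\begin{Theorem}\label{thEQ}
Consider any family of models satisfying \emph{(\textbf{HR})} and $\pi\alpha^2\le1$, with the same $\pi,\nu,c_0,\eta$ and the same partitions. Then Le Cam's distance $\Delta$ satisfies
\[
\lim_{\ell\to\infty}\ \sup_{n>\ell}\ \Delta(\mathcal E_n,\mathcal G_{\ell,n})=0 .
\]
\end{Theorem}

For the rate of estimation, let $\mathcal C$ be the class of chains on $[0,1]^q$ with the following properties. They satisfy (\textbf{HO}), (\textbf{HM}) and $\pi\alpha^2\le1-c_0$. Their mean kernel is $M(x,dy)=p(x,y)\,dy$, where $p\ge c_0$ has $\beta$-H\"older norm at most $1/c_0$. Neither $\pi$ nor $\nu$ is known.

\begin{Theorem}\label{thMM}
Let $\epsilon_n=n^{-\beta/(2\beta+2q)}$, and let $\|\cdot\|_2$ be the Lebesgue $L^2$ norm. Then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal C}\ \dP\big(\|\wh p_n-p\|_2>L\epsilon_n\ \big|\ N_n>0\big)=0 .
\]
If $c_0$ is small enough, there is $\veps>0$ such that
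\[
\liminf_{n\to\infty}\ \inf_{\tilde p}\ \sup_{\mathcal C}\ \dP\big(\|\tilde p-p\|_2>\veps\epsilon_n\ \big|\ N_n>0\big)\ge1/2,
\]
where the infimum runs over all estimators based on $Z_0,\dots,Z_n$.
\end{Theorem}

This is the classical rate for a density on $[0,1]^{2q}$ estimated from $n$ independent observations, although the colony has about $\pi^n$ cells.

\subsection{Results for BAR processes}

\begin{Corollary}\label{corBAR}
In the asymmetric Gaussian BAR model, the quantities
\[
(a,b,c,d,\sigma^2,\rho),\qquad(p_{ij}),\qquad\bar p(1,1)=z^0p^{(0)}(1,1)+z^1p^{(1)}(1,1)
\]
are identifiable without the genealogy: different values give laws that are singular on non-extinction. If $\pi\alpha^2<1$, then \eqref{LS} yields estimators of $(a,b,c,d)$ and $(p_{ij})$ with error $O_P(n^{-1/2})$ on non-extinction.
\end{Corollary}

Suppose that $(a,b)=(c,d)$ and $\pi\alpha^2\le1$. Then $S$ depends on $p^{(0)}(1,1)$ and $p^{(1)}(1,1)$ only through $\bar p(1,1)$. By Theorem~\ref{thID}(ii), these two probabilities cannot be estimated separately.

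For the symmetric model, let $\psi_n=\sqrt n$, $n$ or $(\pi b^2)^{n/2}$ according as $\pi b^2<1$, $\pi b^2=1$ or $\pi b^2>1$. Put
\[
\phi_j=\sqrt\pi\,b^j\quad(j\ge1),\qquad v_j=1+\kappa r^j-\pi b^{2j}\quad(j\ge0).
\]

\begin{Theorem}\label{thBAR}
Consider the symmetric Gaussian BAR model, conditionally on $N_n>0$.
\begin{description}
\item[(i)] In all three regimes, $\psi_n(\wh b_n-b)=O_P(1)$. If $\pi b^2<1$, the limit law is $\cN(0,(1-\pi b^2)/\pi)$. If $\pi b^2=1$, it is the law of $b\int_0^1W\,dW/\int_0^1W^2dt$, where $W$ is a Brownian motion.
\item[(ii)] These rates are optimal. For every $\veps>0$ there are $u>0$ and models with slopes $b_n$, where $|b_n-b|=u/\psi_n$, and with the same $\nu,r,p_0,p_1,p_2$, such that the law of the data is within total variation $\veps$ of the true one for all large $n$.
\item[(iii)] Let $\pi b^2<1$, and fix $\pi$ and $\nu$. The local experiments for $(b,r,\kappa)$ at scale $n^{-1/2}$ converge to the Gaussian shift with the positive definite information matrix
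\[
\mathcal I=\sum_{j\ge1}\frac{\nabla\phi_j\nabla\phi_j^t}{1-\phi_j^2}+\sum_{j\ge0}\frac{\nabla v_j\nabla v_j^t}{2v_j^2}.
\]
\end{description}
\end{Theorem}

\begin{Remark}
\rm We do not treat complete binary trees, which (\textbf{HM}) excludes. Nor do we determine the nonparametric rate at or above the threshold. Above it, the problem involves explosive vector autoregressions, for which least squares can be inconsistent \cite{PM}.
\end{Remark}

\section{Laws of large numbers}\label{sLLN}

From now on, $C$ and $\gamma>0$ are constants that may change from line to line. They are uniform over models with the same $c_0$ and $\eta$. The two lemmas of this section do not use (\textbf{HL}).

\begin{Lemma}\label{lemL2}
Let $g$ take values in a separable Hilbert space. If $\nu(g)=0$, then
\begin{equation}\label{L2}
\dE\|Z_k(g)\|^2\le C\pi^k\,\nu(\|g\|^2)\sum_{j=0}^k(\pi\alpha^2)^j .
\end{equation}
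In general,
\begin{equation}\label{L1}
\dE\|Z_k(g)-N_k\nu(g)\|\le C\pi^{k(1-\gamma)}\big(1+\nu(\|g\|^{1+\eta/2})\big).
\end{equation}
\end{Lemma}

\pf{Proof} For \eqref{L2}, we may sum over coordinates and assume that $g$ is real. Write
\[
Z_k(g)=Z_0(M^kg)+\sum_{i<k}\big(Z_{i+1}(M^{k-i-1}g)-Z_i(M^{k-i}g)\big).
\]
The terms are orthogonal. By \eqref{var}, the $i$-th one has second moment at most $2\pi^{i+1}\|M^{k-i-1}g\|^2$. Now apply (\textbf{HO}).

The factor multiplying $\nu(\|g\|^2)$ in \eqref{L2} is at most $C\pi^{2k(1-\gamma_1)}$ for some $\gamma_1>0$. Splitting $g$ according to whether $\|g\|\le L$ bounds the left side of \eqref{L1} by
\[
C\pi^{k(1-\gamma_1)}L+2\pi^kL^{-\eta/2}\nu(\|g\|^{1+\eta/2}).
\]
Take $L=\pi^{\gamma_1k/2}$.\fin

\begin{Lemma}\label{lemN}
Let $\Omega_\lambda=\{\lambda\pi^k\le N_k\le\pi^k/\lambda\text{ for all }k\}$. Uniformly over models, $\dP(N_\ell>0,\ \Omega_\lambda^c)\to0$ as $\ell\to\infty$ and $\lambda\to0$, and the probability of non-extinction is bounded below.
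\end{Lemma}

\pf{Proof} The sequence $\pi^{-k}Z_k(h)$ is a nonnegative martingale, and $\Var(Z_{k+1}(h)|\cF_k)\le CZ_k(h)$. So it is bounded in $L^2$. This gives the last claim, and the upper bound on $N_k$ follows from the maximal inequality. Doob's inequality also gives
\[
\dP\Big(\inf_j\pi^{-j}Z_{k+j}(h)<\tfrac12Z_k(h)\ \Big|\ \cF_k\Big)\le C/N_k .
\]
Let $T$ be the first time at which $N_k=0$ or $N_k\ge L$. By (\textbf{HM}), $\dP(T>i)\le(1-c_0^L)^i$. If $T\le i\le\ell$ and $N_\ell>0$, then $N_T\ge L$. Outside an event of probability $C/L$, we then have $N_k\ge c_0^2\pi^{k-i}/2$ for all $k$. Choose $L$ large, then $i$ large.\fin

Combining the two lemmas with the Borel--Cantelli lemma, we get, almost surely on non-extinction and at a geometric rate,
\begin{equation}\label{LLN}
Z_k(f)/N_k\to\nu(f)\quad\text{for }f\in L^2(\nu),\qquad N_{k+1}/N_k\to\pi .
\end{equation}

We shall write $Y_k\lesssim y_k$ to mean $\dE[|Y_k|;\Omega_\lambda]\le C_\lambda(k+1)y_k$ for each $\lambda$. The function $\Lambda_k=\int m_x\,Z_k(dx)$ is the conditional intensity of $Z_{k+1}$. Since $\int m_x\,\nu(dx)=\pi$, inequality \eqref{L2} gives
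\begin{equation}\label{Lam}
\|\Lambda_k-\pi N_k\|=\|Z_kM_0\|\lesssim\pi^{k/2}\qquad\text{if }\pi\alpha^2\le1 .
\end{equation}

\section{Total variation estimates}\label{sTV}

\subsection{Poisson calculus}

Finite signed measures on the space of finite point measures form a commutative Banach algebra. The product is convolution, that is, superposition. The norm $\|\cdot\|_\TV$ is the total variation norm, equal to $1$ for probability measures. The unit is the law of the empty configuration.

Let $[y]$ be the law of the configuration consisting of the single point $y$. For $f\in L^2(\nu^{\otimes j})$, put
\[
\partial_jf=\int\prod_{i=1}^j([y_i]-1)\,f(y_1,\dots,y_j)\,\nu(dy_1)\cdots\nu(dy_j).
\]
Then $(\partial_if)(\partial_jg)=\partial_{i+j}(f\otimes g)$, and
\[
P(x,\cdot)=1+\partial_1m_x+\tfrac12\partial_2s_x .
\]
The law of the Poisson process with intensity $t\nu$ is $\Po_t=\exp(t\,\partial_11)$.

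We use two facts on the multiple Wiener--It\^o integrals $I_j$ of this process \cite[Chapters 12 and 18]{LP}. First, integrals of different orders are orthogonal, and $\dE I_j(f)^2=j!\,t^j\|f\|^2$ for symmetric $f$. Second, $\Po_t\,\partial_jf$ has density $t^{-j}I_j(f)$ with respect to $\Po_t$. Therefore
\begin{equation}\label{smooth}
\|\Po_t\,\partial_jf\|_\TV\le\sqrt{j!}\;t^{-j/2}\|f\| .
\end{equation}

Given mothers $x_1,\dots,x_N$, write $P_i,m_i,s_i,A_i$ for $P(x_i,\cdot),m_{x_i},s_{x_i},A(x_i)$. The law of the next generation is $\prod_iP_i$. The first lemma extracts a Poisson process from it.

\begin{Lemma}\label{lemPo}
Let $t>0$ and $\delta\le1/2$, and let $r_i$ be functions with $0\le r_i\le\delta m_i$. Then $P_i^\circ=P_i-c_0\,\partial_1r_i$ is a probability measure, and
\[
\Big\|\prod_iP_i-\Po_t\prod_iP_i^\circ\Big\|_\TV\le\frac C{\sqrt t}\bigg(\Big\|c_0\sum_ir_i-t\Big\|+\delta\Big(\sum_iA_i^2\Big)^{1/2}\bigg).
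\]
\end{Lemma}

\pf{Proof} Since $\nu(r_i)\le1$, the measure $B_i=1+\partial_1r_i$ is the law of a configuration with at most one point. We first show that, for any set $J$ of indices,
\begin{equation}\label{bern}
\Big\|\prod_{i\in J}B_i-\Po_t\Big\|_\TV\le C\veps_J,\qquad\veps_J^2=\frac1t\Big(\|g\|^2+\sum_{i\in J}\|r_i\|^2\Big),\qquad g=\sum_{i\in J}r_i-t .
\end{equation}
We may assume that $\veps_J\le1/2$. Let $\zeta$ be a circular complex Gaussian vector in the span of $1$ and the $r_i$, with $\dE|\langle f,\zeta\rangle|^2=\|f\|^2/t$. Expand
\[
F(\zeta)=e^{-t\langle1,\zeta\rangle}\prod_{i\in J}(1+\langle r_i,\zeta\rangle)=\sum_{j\ge0}\langle f_j,\zeta^{\otimes j}\rangle
\]
with $f_j$ symmetric. The same expansion in the algebra gives $\prod_{i\in J}B_i=\Po_t\sum_j\partial_jf_j$. Hence the $\chi^2$ divergence of this law from $\Po_t$ is
\[
\sum_{j\ge1}j!\,t^{-j}\|f_j\|^2=\dE|F(\zeta)|^2-1 .
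\]
We have $|1+z|^2\le\exp(2\,\mathrm{Re}\,z+|z|^2)$ for all complex $z$. With the Cauchy--Schwarz inequality, this gives
\[
\dE|F|^2\le\Big(\dE e^{4\,\mathrm{Re}\langle g,\zeta\rangle}\Big)^{1/2}\Big(\dE e^{2\sum_{i\in J}|\langle r_i,\zeta\rangle|^2}\Big)^{1/2}\le e^{2\veps_J^2}(1-2\veps_J^2)^{-1/2},
\]
and \eqref{bern} follows.

By (\textbf{HM}), $P_i=c_0B_i+(1-c_0)\tilde P_i$ for a probability measure $\tilde P_i$. Let $J$ contain each index independently with probability $c_0$. Then
\[
\prod_iP_i=\dE\Big[\prod_{i\in J}B_i\prod_{i\notin J}\tilde P_i\Big],\qquad\dE\Big[\prod_{i\notin J}\tilde P_i\Big]=\prod_i\big(c_0+(1-c_0)\tilde P_i\big)=\prod_iP_i^\circ .
\]
Apply \eqref{bern}, and note that $t\,\dE\veps_J^2\le\|c_0\sum_ir_i-t\|^2+2\sum_i\|r_i\|^2$.\fin

The second lemma shows that, once a Poisson process has been added, only aggregated moments of order one and two matter.

\begin{Lemma}\label{lemCmp}
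Let $P_i=1+\partial_1m_i+\frac12\partial_2s_i$ and $P_i'=1+\partial_1m_i'+\frac12\partial_2s_i'$ be probability measures. Suppose that $\|m_i\|,\|m_i'\|\le A_i$ and $\|s_i\|,\|s_i'\|\le A_i^2$. Then $\|\Po_t(\prod_iP_i-\prod_iP_i')\|_\TV$ is at most $C$ times
\[
\frac1{\sqrt t}\Big\|\sum_i(m_i-m_i')\Big\|+\frac1t\Big\|\sum_i(s_i-s_i')\Big\|+\frac1t\sum_iA_i\|m_i-m_i'\|+\sum_i\Big(\frac{A_i}{\sqrt t}\Big)^{2+\eta}.
\]
\end{Lemma}

\pf{Proof} We may assume that the last sum is at most $1$, so that $A_i\le\sqrt t$ for all $i$. For $u\in[0,1]$, put $P_i^u=(1-u)P_i+uP_i'=1+U_i$, and let $W_i=P_i'-P_i$. Using the identity $1=(1-U_i)P_i^u+U_i^2$, we obtain
\[
\frac d{du}\prod_jP_j^u=\sum_iW_i\prod_{j\ne i}P_j^u=\Big(\sum_iW_i(1-U_i)\Big)\prod_jP_j^u+\sum_iW_iU_i^2\prod_{j\ne i}P_j^u .
\]
Products of the $P_j^u$ have norm $1$. After multiplication by $\Po_t$, the derivative therefore has norm at most
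\[
\Big\|\Po_t\sum_iW_i(1-U_i)\Big\|_\TV+\sum_i\|\Po_tW_iU_i^2\|_\TV .
\]
Expand these expressions as sums of terms $\partial_jf$. The terms of orders one and two are
\[
\partial_1\sum_i(m_i'-m_i)\qquad\text{and}\qquad\partial_2\sum_i\Big(\tfrac12(s_i'-s_i)-(m_i'-m_i)\otimes\big((1-u)m_i+um_i'\big)\Big).
\]
By \eqref{smooth}, they give the first three terms of the bound. Each other term belongs to one index $i$ and has order $j$ between $3$ and $6$. It contributes at most $C(A_i/\sqrt t)^j\le C(A_i/\sqrt t)^{2+\eta}$. Integrate over $u$.\fin

\subsection{Two elementary inequalities}

Let $\dP,\dP'$ be two laws of a sequence, with the same initial distribution. Let $\tau_k$ be the total variation distance between the conditional laws of the next term, given the past up to time $k$. Couple the sequences optimally, step by step, until the predictable sum of the $\tau_k$ exceeds $\veps$. This gives
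\begin{equation}\label{chain}
\|\dP-\dP'\|_\TV\le\veps+2\,\dP\Big(\sum_k\tau_k>\veps\Big).
\end{equation}
Next, if $\Sigma\ge c_0^2I$, then Pinsker's inequality and the formula for the Gaussian Kullback divergence give, in any dimension,
\begin{equation}\label{gauss}
\|\cN(w,\Sigma)-\cN(w',\Sigma')\|_\TV\le C\big(\|w-w'\|+\|\Sigma-\Sigma'\|_\HS\big).
\end{equation}

\section{Gaussian approximation}\label{sEQ}

This section proves Theorem~\ref{thEQ}.

\subsection{The randomizations}

For the step from generation $k$ to generation $k+1$, put
\[
N=N_k,\quad D=\lceil\pi^{k/6}\rceil,\quad T=T_D,\quad\delta=\tfrac12\pi^{-\veps k},\quad t=c_0\delta\pi N,
\]
where $\veps>0$ will be chosen small. Let $B$ range over the sets of the partition. To a field $V$ we associate the vector
\begin{equation}\label{y}
y_B=\pi N\nu(B)+\sqrt{\pi N}\,V(\mathbf 1_B).
\end{equation}
We use two operations on a vector $y$. \emph{Sampling} rounds each $y_B$ to the nearest nonnegative integer and places that many independent points with law $\nu(\cdot|B)$. \emph{Completion} defines $V(\mathbf 1_B)$ by \eqref{y} and sets $V(f)=V(Tf)+\omega(f-Tf)$, where $\omega$ is an independent white noise.

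Starting from $Z_0,\dots,Z_\ell$, we build $(Z_k,V_k)_{k>\ell}$ in two ways.
\begin{description}
\item[Scheme I.] $(Z_k)$ is the branching process. The field $V_{k+1}$ is the completion of $(Z_{k+1}(B)+J_B)_B$, where the $J_B$ are independent and uniform on $(-\frac12,\frac12)$.
\item[Scheme II.] $(V_k)$ follows \eqref{VAR}. The measure $Z_{k+1}$ is sampled from the vector \eqref{y} associated with $V_{k+1}$.
\end{description}
Any convention may be used when $N=0$. In each scheme, the second sequence is produced from the first without knowledge of the model.

Let $\tau_k$ be the distance between the conditional laws of $(Z_{k+1},V_{k+1})$ in the two schemes. We shall prove that, under Scheme I,
\begin{equation}\label{goal}
\tau_k\lesssim\pi^{-\gamma k}.
\end{equation}
This suffices. By \eqref{chain} and Lemma~\ref{lemN}, the distance between the two joint laws, given $N_\ell>0$, then tends to $0$ uniformly as $\ell\to\infty$. By Lemma~\ref{lemN} again, conditioning on $N_n>0$ instead makes a uniformly negligible difference.

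\subsection{The one-step error}

\pf{Step 1, conditional means} Put $w=\pi^{-1/2}V_kM_0$ and $w^*=(\pi N)^{-1/2}Z_kM_0$. In Scheme II, $V_{k+1}$ has conditional law $\cN(w,\Gamma/\pi)$. For $k=\ell$ we have $w=w^*$.

For $k>\ell$, let $T',J',\omega'$ be the objects used at the previous step. Since $\nu(T'M_0f)=0$, Scheme I gives
\[
V_kM_0=\frac{Z_kM_0-Z_k(I-T')M_0+J'T'M_0}{\sqrt{\pi N_{k-1}}}+\omega'(I-T')M_0 ,
\]
where $J'$ acts on a step function $f$ by $\sum_BJ'_Bf(B)$. By (\textbf{HR}), $\|(I-T')M_0\|_\HS\le CD^{-\eta}$. We bound the terms as follows.
\begin{itemize}
\item By \eqref{L2}, $\|Z_k(I-T')M_0\|\lesssim\pi^{k/2}D^{-\eta}$.
\item Directly, $\dE\|J'T'M_0\|^2\le CD$ and $\dE\|\omega'(I-T')M_0\|^2\le CD^{-2\eta}$.
\item By \eqref{var} and \eqref{L2}, both $N_k-\pi N_{k-1}$ and $\|Z_kM_0\|$ have second moment at most $C(k+1)\pi^k$.
\end{itemize}
Since $\|M_0(I-T)\|_\HS\le CD^{-\eta}$ as well, we obtain
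\begin{equation}\label{means}
\|w^*\|\lesssim1,\qquad\|w-w^*\|+\|w^*-Tw^*\|\lesssim D^{-\eta}+D^{1/2}\pi^{-k/2}.
\end{equation}

\pf{Step 2, positions inside the sets $B$} Apply Lemma~\ref{lemPo} with $r_i=\delta m_i$. By \eqref{Lam}, the conditional law of $Z_{k+1}$ in Scheme I is within $\lesssim\delta^{1/2}$ of $\Po_t\prod_iP_i^\circ$. The densities of $P_i^\circ$ are $(1-c_0\delta)m_i$ and $s_i$.

Now resample every point from $\nu(\cdot|B)$, where $B$ is the set containing it. This operation is a contraction and an algebra homomorphism. It fixes $\Po_t$ and applies $T$ to the densities. We compare $\Po_t\prod_iP_i^\circ$ with its image by Lemma~\ref{lemCmp}.

The function $x\mapsto m_x-Tm_x$ has $\nu$-mean zero. So \eqref{L2}, \eqref{L1} and (\textbf{HR}) bound the four terms of that lemma, respectively, by
\[
\delta^{-1/2}D^{-\eta},\qquad\delta^{-1}(D^{-\eta}+\pi^{-\gamma k}),\qquad\delta^{-1}D^{-\eta},\qquad\delta^{-3/2}\pi^{-\eta k/2}
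\]
in the sense of $\lesssim$. Up to these errors and $\delta^{1/2}$, Scheme I thus draws the vector $y=(Z_{k+1}(B)+J_B)_B$ and then performs sampling and completion independently.

\pf{Step 3, the Gaussian field inside the sets $B$} By \eqref{gauss}, the distance between $\cN(w,\Gamma/\pi)$ and $\cN(Tw,\,I+TRT/\pi)$ is at most $C(\|w-Tw\|+\|R-TRT\|_\HS)$. By \eqref{means}, (\textbf{HR}) and (\textbf{HL}), this is $\lesssim D^{-\eta}+D^{1/2}\pi^{-k/2}$. Up to this error, Scheme II also draws $y$ and then performs sampling and completion independently. It remains to compare the two laws of $y$.

\pf{Step 4, the counts} As in Step 2, replace the law of $Z_{k+1}$ by $\Po_t\prod_iP_i^\circ$. Then $y$ is the sum of a vector of independent Poisson variables with means $t\nu(B)$, of $(J_B)$, and of independent vectors $(\xi_i^\circ(B))_B$.

By the classical local limit theorem, a Poisson variable with mean $\mu$ plus an independent $J_B$ is within $C\mu^{-1/2}$ of $\cN(\mu,\mu)$ in total variation. Making this replacement for every $B$ costs at most $CD^{3/2}t^{-1/2}$.

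Divide the coordinate $B$ by $\sqrt{t\nu(B)}$. The Gaussian part now has identity covariance, and each $\xi_i^\circ$ has norm at most $C\sqrt{D/t}$. Convolving a function bounded by $1$ with the standard Gaussian law gives a function whose third derivative in any unit direction is at most $\sqrt6$. By Lindeberg's method, we may therefore replace each $\xi_i^\circ$ by a Gaussian vector with the same mean and covariance. The total cost in total variation is at most $CN(D/t)^{3/2}$.

We express the resulting Gaussian vector in the normalization \eqref{y}, on the range of $T$. Note that
\[
t+(1-c_0\delta)\Lambda_k=\pi N+(1-c_0\delta)(\Lambda_k-\pi N).
\]
So the mean is $(1-c_0\delta)Tw^*$, and the covariance operator is
\[
I+\frac{1-c_0\delta}{\pi N}\,\mathrm{diag}\big(T(\Lambda_k-\pi N)\big)+\frac1{\pi N}\,T\sum_i\big(s_i-(1-c_0\delta)^2m_i\otimes m_i\big)\,T .
\]
By \eqref{Lam}, the diagonal term has Hilbert--Schmidt norm $\lesssim D^{1/2}\pi^{-k/2}$. By \eqref{L1} applied to $x\mapsto R_x$, the last term is within $\lesssim\delta+\pi^{-\gamma k}$ of $TRT/\pi$. We can thus compare the two Gaussian laws of $y$ by \eqref{gauss} and \eqref{means}.

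Collecting the errors, we find
\[
\tau_k\lesssim\delta^{1/2}+\delta^{-3/2}\big(D^{-\eta}+\pi^{-\gamma k}+\pi^{-\eta k/2}+D^{3/2}\pi^{-k/2}\big).
\]
The expression in parentheses decays geometrically, at a rate that does not depend on $\veps$. Taking $\veps$ small proves \eqref{goal}, and hence Theorem~\ref{thEQ}.\fin

\section{Proof of the other main results}\label{sProofs}

\subsection{Singularity and equivalence}

\pf{Proof of Theorem~\ref{thID}(i)} We use a quadratic strong law. For bounded $f$ and $g$, define
\[
H_n(f,g)=\frac1n\sum_{k<n}\frac{(Z_{k+1}(f)-Z_k(g))^2}{N_k}=\frac1n\sum_{k<n}(\zeta_{k+1}+\beta_k)^2,
\]
where $\zeta_{k+1}=(Z_{k+1}(f)-Z_k(Mf))/\sqrt{N_k}$, $\beta_k=Z_k(u)/\sqrt{N_k}$ and $u=Mf-g$.

We work under $\dP$, on non-extinction. The $\zeta_k$ are martingale differences with bounded conditional fourth moments. By \eqref{LLN}, their conditional variances tend to $\Gamma(f,f)$. The strong law for martingales \cite[Section 1.3]{Du} gives, almost surely,
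\[
\frac1n\sum_{k<n}\zeta_{k+1}^2\to\Gamma(f,f),\qquad\sum_{k<n}\beta_k\zeta_{k+1}=o\Big(\sum_{k<n}\beta_k^2\Big)+O(1).
\]
In particular, $\liminf H_n(f,g)\ge\Gamma(f,f)$ for every pair $(f,g)$. Since $N_{k+1}\le2N_k$, this applied to $(u,0)$ gives $\liminf n^{-1}\sum_{k<n}\beta_k^2\ge\Gamma(u,u)/2$. Therefore
\begin{equation}\label{QSL}
H_n(f,Mf)\to\Gamma(f,f),\qquad\liminf H_n(f,g)\ge\Gamma(f,f)+\tfrac14\Gamma(u,u)\qquad\text{a.s.}
\end{equation}

Suppose that $\dP$ and $\dP'$ are not singular on non-extinction. Then an almost sure statement for $\dP$ and one for $\dP'$ hold together on some surviving path. From \eqref{LLN} we get $\pi=\pi'$ and $\nu=\nu'$. From \eqref{QSL}, with $u=Mf-M'f$, we get
\[
\Gamma'(f,f)\ge\Gamma(f,f)+\tfrac14\Gamma(u,u),\qquad\Gamma(f,f)\ge\Gamma'(f,f)+\tfrac14\Gamma'(u,u).
\]
By \eqref{var}, $u=0$ $\nu$-a.e., and so $\Gamma(f,f)=\Gamma'(f,f)$. As $f$ is arbitrary, $Q=Q'$ and $S=S'$.\fin

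\pf{Proof of Theorem~\ref{thID}(ii)} The two laws are equivalent on each $\cF_n$. Let $\tau_k$ be the distance between the two conditional laws of $Z_{k+1}$ given $Z_k$. By the Kabanov--Liptser--Shiryaev theorem \cite[Section VII.6]{Sh}, $\dP\ll\dP'$ as soon as the squared conditional Hellinger distances are $\dP$-a.s.\ summable. So it suffices to show that $\sum_k\tau_k<\infty$ $\dP$-a.s.; the reverse relation follows by symmetry. On extinction the sum has finitely many nonzero terms.

We have $m=m'$ almost everywhere. Use the same $c_0$ and $\eta$ for both models, and replace $A$ by $\max(A,A')$. Let $\delta=\frac12\pi^{-\veps k}$. Apply Lemma~\ref{lemPo} to both models with the following choices.
\begin{itemize}
\item If $\pi\alpha^2\le1$, take $r_i=\delta m_i$ and $t=c_0\delta\pi N_k$, and use \eqref{Lam}.
\item If $\inf m>0$, take $t=c_0\delta N_k\inf m$ and $r_i=tm_i/(c_0\Lambda_k)$. Then $r_i\le\delta m_i$ and $c_0\sum_ir_i=t$.
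\end{itemize}
In both cases the error is $\lesssim\delta^{1/2}$.

Now apply Lemma~\ref{lemCmp} to $P_i^\circ$ and $P_i'^\circ$. Their first-order densities coincide. Since $S=S'$, the function $x\mapsto s_x-s_x'$ has $\nu$-mean zero, so \eqref{L1} gives $\|\sum_i(s_i-s_i')\|\lesssim\pi^{k(1-\gamma)}$. Hence
\[
\tau_k\lesssim\delta^{1/2}+\delta^{-1}\pi^{-\gamma k}+\delta^{-3/2}\pi^{-\eta k/2}.
\]
For small $\veps$, the series converges a.s.\ on each $\Omega_\lambda$. By Lemma~\ref{lemN}, it converges a.s.\ on non-extinction.\fin

\subsection{Minimax rate}\label{sMM}

\pf{Proof of Theorem~\ref{thMM}, upper bound} We have $D\asymp K^q$, $|e(x)|^2\le CD$, $D^2/n\asymp K^{-2\beta}\asymp\epsilon_n^2$ and $D=o(\sqrt n)$. The density of $\nu=\nu M/\pi$ is bounded above and below.

By Lemma~\ref{lemN}, we may work on $\Omega_\lambda$. When we take expectations, the $k$-th term of a sum is multiplied by the $\cF_k$-measurable indicator of $\{\lambda\pi^k\le N_k\le\pi^k/\lambda\}$. All $O_P$ bounds below are uniform over $\mathcal C$.

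Let $B$ be the matrix of coefficients of $p$ in the basis $e\otimes e$. By polynomial approximation, $\|p-e^tBe\|_2\le CK^{-\beta}$. Also $Me=B^te+g$ with $\int|g|^2dx\le CK^{-2\beta}$. Since $e_1=1$, we can absorb $\nu(g)$ into the first row of $B$. This gives
\[
Me=B_*^te+g_*,\qquad\nu(g_*)=0,\qquad\nu(|g_*|^2)+\|B_*-B\|_\HS^2\le CK^{-2\beta}.
\]
It suffices to bound $\wh B_n-B_*$.

Let $\tilde e=(e_j-\nu(e_j))_{j\ge2}$. The change of basis from $e$ to $(1,\tilde e)$ and its inverse have bounded norms. So we may use the regressors
\[
x_k=(\sqrt{N_k},U_k^t)^t,\qquad U_k=Z_k(\tilde e)/\sqrt{N_k}.
\]
In these coordinates the estimation error is
\[
\Sigma_n^{-1}\sum_{k<n}x_k(\beta_k+\zeta_{k+1})^t,\qquad\Sigma_n=\sum_{k<n}x_kx_k^t,
\]
where $\beta_k=Z_k(g_*)/\sqrt{N_k}$ and $\zeta_{k+1}=(Z_{k+1}(e)-Z_k(Me))/\sqrt{N_k}$. By \eqref{L2}, $\dE|U_k|^2\le CD$ and $\dE|\beta_k|^2\le CK^{-2\beta}$. Since $\zeta_{k+1}$ is a normalized sum of conditionally independent bounded vectors, $\dE[|\zeta_{k+1}|^4|\cF_k]\le CD^2$.

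We next bound $\Sigma_n$ from below. Write $Z_{k+1}(\tilde e)/\sqrt{N_k}=w_k+\tilde\zeta_{k+1}$, where $w_k=Z_k(M\tilde e)/\sqrt{N_k}$. Then $\dE|w_k|^2\le CD$ by \eqref{L2}. By \eqref{var} and $p\ge c_0$, the conditional covariance of $\tilde\zeta_{k+1}$ is at least $c_0^3I$. The martingales
\[
\sum_kw_k\tilde\zeta_{k+1}^t\qquad\text{and}\qquad\sum_k\big(\tilde\zeta_{k+1}\tilde\zeta_{k+1}^t-\dE[\tilde\zeta_{k+1}\tilde\zeta_{k+1}^t|\cF_k]\big)
\]
have Hilbert--Schmidt norm $O_P(D\sqrt n)=o_P(n)$. As $N_{k+1}\le2N_k$, it follows that $\sum_{k<n}U_kU_k^t\ge c_0^3nI/4$ with probability tending to one.

Moreover $\sum_{k<n}N_k\asymp\pi^n$ and $|\sum_{k<n}\sqrt{N_k}\,U_k|=O_P(\pi^{n/2}\sqrt D)$. Let $F=\mathrm{diag}(\pi^{n/2},\sqrt n,\dots,\sqrt n)$. The off-diagonal block of $F^{-1}\Sigma_nF^{-1}$ is $O_P(\sqrt{D/n})$. Hence $F^{-1}\Sigma_nF^{-1}\ge c_1I$ with probability tending to one, for some $c_1>0$. Consequently,
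\[
\Big\|\Sigma_n^{-1}\sum_kx_k\beta_k^t\Big\|_\HS^2\le\frac Cn\sum_k|\beta_k|^2=O_P(K^{-2\beta}),
\]
\[
\Big\|\Sigma_n^{-1}\sum_kx_k\zeta_{k+1}^t\Big\|_\HS^2\le\frac Cn\Big\|\sum_kF^{-1}x_k\zeta_{k+1}^t\Big\|_\HS^2=O_P(D^2/n).
\]
The last estimate uses the orthogonality of martingale increments and $\sum_k\dE|F^{-1}x_k|^2\le CD$.\fin

\pf{Proof of Theorem~\ref{thMM}, lower bound} Let $\chi\neq0$ be smooth, with integral zero and support in $(0,1)^q$. For $\omega\in\{0,1\}^{K^{2q}}$, put
\[
g_\omega(x,y)=uK^{-\beta}\sum_{i,j}\omega_{ij}\,\chi(Kx-i)\chi(Ky-j),
\]
where $i,j$ range over $\{0,\dots,K-1\}^q$. In model $\omega$, each of the two daughters is observed independently with probability $3/4$. Their traits are independent with density $1+g_\omega(x,\cdot)$.

For small $u$ and $c_0$, these models belong to $\mathcal C$, with $\pi=3/2$, $\alpha=1/2$ and $\nu$ the Lebesgue measure. They satisfy (\textbf{HL}) and (\textbf{HR}) with constants independent of $K$ and $u$. By Theorem~\ref{thEQ}, we can fix $\ell$ such that $\Delta(\mathcal E_n,\mathcal G_{\ell,n})\le1/8$ for all $n>\ell$.

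In $\mathcal G_{\ell,n}$, we bound the Kullback divergence of model $\omega$ from model $0$. The first $\ell$ generations contribute at most $C_\ell u^2K^{-2\beta}$, even if they are labelled. In model $0$ we have $M_0=0$. In model $\omega$, both $\|M_0\|_\HS$ and the Hilbert--Schmidt norm of the change in $\Gamma$ are at most $CuK^{-\beta}$. By \eqref{var} and induction on $k$, it follows that $\dE\|V_kM_0\|^2\le C_\ell u^2K^{-2\beta}$ for all $k\ge\ell$. The total divergence is therefore at most
\[
C_\ell\,nu^2K^{-2\beta}\le C_\ell\,u^2K^{2q}.
\]
The Varshamov--Gilbert lemma provides at least $2^{K^{2q}/8}$ values of $\omega$ whose kernels are at mutual distances at least $c_1uK^{-\beta}$. For small $u$, Fano's inequality \cite[Theorem 2.5]{Ts} gives a minimax error probability of at least $3/4$ in $\mathcal G_{\ell,n}$ for large $n$. It is thus at least $1/2$ in $\mathcal E_n$.\fin

\subsection{BAR processes}

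\pf{Proof of Corollary~\ref{corBAR}} The measure $Q$ determines $(p_{ij})$ and $(a,b,c,d,\sigma^2)$. The total mass of $S$ is $2\bar p(1,1)$. Under $S$, once normalized, the even and odd traits have variances $b^2v+\sigma^2$ and $d^2v+\sigma^2$ and covariance $bdv+\rho\sigma^2$, for some $v$. These three numbers determine $\rho$. Theorem~\ref{thID}(i) gives the first claim.

For the second, let $\mathbf 1_i$ be the indicator of type $i$, and take $e=(\mathbf 1_0,\mathbf 1_1,x\mathbf 1_0,x\mathbf 1_1)^t$. Put $(a_0,b_0)=(a,b)$ and $(a_1,b_1)=(c,d)$. Then
\[
M\mathbf 1_j=\sum_ip_{ij}\mathbf 1_i,\qquad M(x\mathbf 1_j)=\sum_ip_{ij}(a_j\mathbf 1_i+b_jx\mathbf 1_i).
\]
So $Me=B^te$, and the parameters are entries of $B$ or ratios of entries. The span of $e$ contains the constants, and the upper bound proof of Section~\ref{sMM} applies with $D=4$ and $g=0$. The boundedness of $e$ and $p\ge c_0$ were used there only to control the conditional moments of the innovations. Here, by \eqref{LLN}, their conditional fourth moments are a.s.\ bounded. Their conditional covariance converges to the matrix of $\Gamma$, which is positive definite by \eqref{var}. Localization gives $\wh B_n-B=O_P(n^{-1/2})$.\fin

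We turn to Theorem~\ref{thBAR}. After an affine change of the trait, $\nu=\cN(0,1)$ and $a=0$. Let $(H_j)$ be the orthonormal Hermite polynomials. Mehler's formula gives
\begin{equation}\label{mehler}
m=\pi\sum_{j\ge0}b^jH_j\otimes H_j,\qquad\bar s=\pi\kappa\sum_{j\ge0}r^jH_j\otimes H_j,\qquad\Gamma H_j=\pi v_jH_j .
\end{equation}
So the coordinates $(V_k(H_j))_k$ of \eqref{VAR} are conditionally independent scalar autoregressions. The $j$-th one has coefficient $\phi_j$ and noise variance $v_j\ge c_0^2$, with the convention $\phi_0=0$. We write $\phi=\phi_1$.

\pf{Proof of Theorem~\ref{thBAR}(i)} Put
\[
Y_k=\sqrt{N_k}\,\bar X_k,\qquad\zeta_{k+1}=\frac{N_{k+1}}{\sqrt{N_k}}(\bar X_{k+1}-b\bar X_k),\qquad e_{k+1}=\frac{N_k}{N_{k+1}}\,\zeta_{k+1}.
\]
The $\zeta_k$ are martingale differences. By \eqref{LLN}, their conditional variances tend to $\pi v_1$ and their conditional fourth moments are a.s.\ bounded. Let $Y^\perp$ be the component of $Y=(Y_k)_{k<n}$ orthogonal to $U=(\sqrt{N_k})_{k<n}$, and let $e=(e_{k+1})_{k<n}$. Then
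\[
\wh b_n-b=\frac{\langle Y^\perp,e\rangle}{|Y^\perp|^2},\qquad Y_{k+1}=\sqrt{N_{k+1}/N_k}\,(bY_k+e_{k+1}).
\]
Since $U_k$ grows geometrically, $\langle U,e\rangle/|U|=O_P(1)$.

Suppose first that $|\phi|\le1$. By \eqref{L2}, $Y_k$ and $\zeta_k$ grow at most polynomially. By \eqref{LLN}, up to geometrically small errors,
\[
Y_{k+1}=\phi Y_k+\zeta_{k+1}/\sqrt\pi,\qquad e_{k+1}=\zeta_{k+1}/\pi .
\]
Also $\langle Y,U\rangle/|U|$ is $O_P(1)$ if $|\phi|<1$ and $O_P(\sqrt n)$ if $|\phi|=1$. The projection is therefore negligible, and $\sqrt\pi(\wh b_n-b)$ has the same limit law as the least-squares error for the coefficient $\phi$ of this autoregression.

For martingale difference noise as above, that error multiplied by $\sqrt n$ tends in law to $\cN(0,1-\phi^2)$ if $|\phi|<1$. Multiplied by $n$, it tends in law to $\phi\int W\,dW/\int W^2dt$ if $|\phi|=1$; see \cite{HH,CW}. These limits also hold conditionally on $\cF_\ell$. By Lemma~\ref{lemN}, they hold conditionally on $N_n>0$.

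Suppose now that $|\phi|>1$. By \eqref{L2}, the martingale $Z_k(x)/(\pi b)^k$ is bounded in $L^2$. Given the genealogy, its limit is the sum of $X_1\lim_kN_k/\pi^k$ and a variable independent of $X_1$. So the limit is a.s.\ nonzero on non-extinction, and $\bar X_k/b^k$ has a nonzero limit. It follows that $|Y|=O(|\phi|^n)$ and
\[
|Y^\perp|^2=\min_z\sum_{k<n}N_k(\bar X_k-z)^2\ge\tfrac12\min(N_{n-1},N_{n-2})\,(\bar X_{n-1}-\bar X_{n-2})^2\asymp\phi^{2n}.
\]
Finally, $|\langle Y^\perp,e\rangle|\le\sum_k|Y_ke_{k+1}|+|Y|\,|\langle U,e\rangle|/|U|=O_P(|\phi|^n)$.\fin

\pf{Proof of Theorem~\ref{thBAR}(iii)} Fix $\ell$ and work in $\mathcal G_{\ell,n}$. The law of the first $\ell$ generations is continuous in total variation, so it carries no information in the local limit.

The derivatives of $\phi_j$ and $v_j$ up to order three decay geometrically in $j$, locally uniformly in the parameter. Also $\sup_{k,j}\dE V_k(H_j)^2<\infty$. Hence the coordinates $j>J$ contribute to the local log-likelihood ratio a term that tends to $0$ in $L^1$ as $J\to\infty$, uniformly in $n$. The remaining coordinates are finitely many stable Gaussian autoregressions. They are locally asymptotically normal, with information equal to the corresponding partial sum of $\mathcal I$. So the local experiments of $\mathcal G_{\ell,n}$ converge to the stated Gaussian shift, for every $\ell$. Letting $\ell\to\infty$ in Theorem~\ref{thEQ} gives the claim.

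The vectors $\nabla\phi_1$, $\nabla v_0$ and $\nabla v_1$ span $\dR^3$, so $\mathcal I$ is positive definite.\fin

\pf{Proof of Theorem~\ref{thBAR}(ii)} We take $|b_n|<|b|$, unless $b=0$. The case $|\phi|<1$ follows from (iii).

If $|\phi|=1$, then in $\mathcal G_{\ell,n}$ we have $\dE V_k(H_1)^2\le Ck+C_\ell$, and the other coordinates have uniformly bounded second moments. The Kullback divergence between the two models is thus at most $Cu^2+o(1)$, with $C$ independent of $\ell$. We conclude by Theorem~\ref{thEQ}.

Let $|\phi|>1$. Theorem~\ref{thEQ} no longer applies, so we use Lemmas~\ref{lemPo} and \ref{lemCmp} directly. Primes refer to the model with slope $b_n$. Put $\tilde m=\min(m,m')$ and $\tilde\Lambda_k=\int\tilde m_x\,Z_k(dx)$. For large $n$, we have $\tilde m\ge m/2$ on $[-n,n]^2$.

\emph{A lower bound for $\tilde\Lambda_k$.} Let $\ell\le k<n$ and $j=\lfloor\veps k\rfloor$, with $\veps$ small and $\ell$ large. Let $\Omega_k'$ be the event that at least $\lambda\pi^{k-j}$ cells of generation $k-j$ have traits in $[-1,1]$. By Lemma~\ref{lemN} and \eqref{LLN}, $\dP(N_\ell>0,\ \bigcup_{k\ge\ell}(\Omega_k')^c)$ is arbitrarily small for $\lambda$ small and $\ell$ large.

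Fix $y$ with $y^2\le2(1+\veps)k\log\pi$. For each such cell $i$, let $L_i$ be the sum of $\tilde m(X,y)$ over the traits $X$ of its descendants in generation $k$. Given generation $k-j$, the $L_i$ are independent. Each descendant has law $\cN(b^jX_i,1-b^{2j})$. The density of this law with respect to $\nu$ is at most $2$ everywhere and at least $1/2$ on $[-k,k]$. Moreover $\int m(x,y)^2\nu(dx)=C\exp(b^2y^2/(1+b^2))$. Conditionally, we therefore have
\[
\dE L_i\ge\pi^j/8,\qquad\dE L_i^2\le C\,2^j\pi^j\pi^{\theta k},\qquad\theta=\frac{2(1+\veps)b^2}{1+b^2}<1 .
\]
Independent nonnegative variables satisfy
\[
\dP\Big(\sum L_i\le\tfrac12\sum\dE L_i\Big)\le\exp\bigg(-\frac{(\sum\dE L_i)^2}{8\sum\dE L_i^2}\bigg).
\]
For small $\veps$, we get $\dP(\tilde\Lambda_k(y)<\lambda\pi^k/16,\ \Omega_k')\le\exp(-c_1\pi^{\veps k})$, where $c_1>0$ depends on $\lambda$. The remaining values of $y$ have $\nu$-measure at most $2\pi^{-k}$. Hence
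\begin{equation}\label{low}
\dE\big[\nu(\tilde\Lambda_k<\lambda\pi^k/16);\ \Omega_k'\big]\le C_\lambda\pi^{-k}.
\end{equation}

\emph{The one-step distance.} Take
\[
\delta_k=\max(u|\phi|^{k-n},\pi^{-\veps k}),\qquad t=c_0\delta_k\lambda\pi^k/16,\qquad r_i=\min\big(\delta_k,\,t/(c_0\tilde\Lambda_k)\big)\,\tilde m_i .
\]
The same $r_i$ can be used in Lemma~\ref{lemPo} for both models. The function $c_0\sum_ir_i-t$ is bounded by $t$ in absolute value, and vanishes where $\tilde\Lambda_k\ge\lambda\pi^k/16$. By \eqref{low}, the expected error on $\Omega_k'$ is at most $C_\lambda\delta_k^{1/2}$.

In Lemma~\ref{lemCmp}, both $m_x-m_x'$ and $s_x-s_x'$ have $\nu$-mean zero, by \eqref{mehler}. Also $\|m-m'\|\le Cu|\phi|^{-n}$. So \eqref{L2} gives $\dE\|\sum_i(m_i-m_i')\|\le Cu\pi^{k/2}|\phi|^{k-n}$. Using \eqref{L1} for the second term, we obtain
\[
\dE[\tau_k;\Omega_k']\le C_\lambda\Big(\delta_k^{1/2}+\delta_k^{-1/2}u|\phi|^{k-n}+\delta_k^{-1}\big(\pi^{-\gamma k}+u|\phi|^{-n}\big)+\delta_k^{-3/2}\pi^{-\eta k/2}\Big).
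\]
For small $\veps$, the sum over $\ell\le k<n$ is at most $C_\lambda(\sqrt u+o(1))$, where $o(1)\to0$ as $\ell\to\infty$, uniformly in $n$. For fixed $\ell$, the distances $\tau_k$ with $k<\ell$ tend to $0$ as $n\to\infty$.

Now choose $\lambda$ small, then $\ell$ large and $u$ small, and apply \eqref{chain}. The event $\{N_n>0\}$ has the same probability in both models, and this probability is bounded below. So the bound carries over to the conditional laws.\fin

\appendix
\section{The hypotheses for Gaussian BAR processes}\label{app}

Consider the asymmetric model; the symmetric one is the same with a single type. Hypothesis (\textbf{HM}) holds because all offspring probabilities are positive. The function $h$ depends only on the type, and is given by the right eigenvector of $(p_{ij})$.

The measure $\nu$ gives mass $z^j$ to type $j$. Given the type $i_0=j$, the trait has the law of
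\[
\sum_{l\ge0}b_{i_0}\cdots b_{i_{l-1}}(a_{i_l}+\veps_l).
\]
Here the $\veps_l$ are independent $\cN(0,\sigma^2)$ variables, and $(i_l)$ is an independent Markov chain that moves from $i$ to $i'$ with probability $z^{i'}p_{i'i}/(\pi z^i)>0$.

Put $w=\sigma^2/(1-\max(b^2,d^2))$ and $w_j=\sigma^2+b_j^2w\le w$. The law above is a mixture of Gaussian laws with bounded means and with variances in $[\sigma^2,w_j]$. Variances arbitrarily close to $w_j$ have positive weight. So, up to constant factors, its density lies between $e^{-y^2/(2w')}$ and $e^{-y^2/(2w'')}$ for any $0<w'<w_j<w''$.

If $\varphi_\Sigma$ is the centred Gaussian density with covariance $\Sigma<2W$, then
\[
\int\varphi_\Sigma(y-u)^2\,e^{y^tW^{-1}y/2}\,dy=C\exp\big(u^t(2W-\Sigma)^{-1}u\big).
\]
We apply this with $W$ slightly smaller than $w_j$ for one daughter, and slightly smaller than $\mathrm{diag}(w_0,w_1)$ for two. For one daughter,
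\[
\frac{b_j^2}{2w_j-\sigma^2}=\frac{b_j^2}{\sigma^2+2b_j^2w}<\frac1{2w}.
\]
For two daughters, $2\,\mathrm{diag}(w_0,w_1)-\Sigma\ge\sigma^2(1-|\rho|)I+2w\,\mathrm{diag}(b^2,d^2)$. So the quadratic form of its inverse at $(b,d)$ is less than $1/w$. Together these give $A(x)^2\le Ce^{\theta x^2}$ with $\theta<1/(2w)$, and (\textbf{HL}) follows.

In particular, $M$ is a Hilbert--Schmidt operator with a positive kernel. By Jentzsch's theorem \cite[Section V.6]{Sc}, its spectral radius is a simple and strictly dominant eigenvalue, and the only one with a positive eigenfunction. It therefore equals $\pi$, which proves (\textbf{HO}).

In the symmetric model, \eqref{mehler} gives $\alpha=|b|$. For (\textbf{HR}), divide $\dR$ into $D$ intervals of equal $\nu$-measure. Outside two tails of total mass $O(D^{-1/2})$, these intervals have length $O(D^{-1/2})$. On the central intervals, use Poincar\'e's inequality and $\|H_j'\|=\sqrt j$. On the tails, use H\"older's inequality and $\|H_j\|_{L^4(\nu)}\le3^{j/2}$. This gives
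\[
\|H_j-T_DH_j\|\le\min\big(1,\,C2^jD^{-1/8}\big).
\]
Since $|b|<1$ and $|r|<1$, summing over $j$ in \eqref{mehler} proves (\textbf{HR}) for some $\eta>0$. For the symmetric model, all the constants are locally uniform in the parameters.

\end{document}
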